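\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\rd{\mathbb{R}^d}
\def\TN{\mathbb{T}^N}
\def\HH{\mathcal{H}}
\def\NN{\mathcal{N}}
\def\EE{\mathcal{E}}
\def\varep{\varepsilon}
\def\wh{\widehat}
\def\dv{\operatorname{div}}

\begin{document}

\title{\bf Exact Correctors for Almost Every Frequency\\ in Almost-Periodic Homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cell problem for elliptic systems whose coefficients are the restriction of a function on a torus to a linear flow. Kozlov solved this small divisor problem for smooth functions and Diophantine frequencies. We show that in dimension $d\ge 2$ continuity alone gives a square integrable solution for almost every choice of frequencies. For $d\ge 3$ this remains true with infinitely many frequencies. For bounded measurable coefficients we obtain a power estimate whose exponent does not depend on the number of frequencies.
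\end{abstract}

\section{Introduction and statement of main results}

This paper is concerned with the existence of exact correctors for the operators
\begin{equation}\label{operator}
\mathcal{L}_\varep=-\dv\big(A(x/\varep)\nabla\big),\qquad A(y)=B(\theta+\lambda y),
\end{equation}
acting on functions from $\rd$ to $\mathbb{R}^m$. Here $\theta\in\TN=(\mathbb{R}/2\pi\mathbb{Z})^N$ with $1\le N\le\infty$, the \emph{frequency} $\lambda=(\lambda_\nu)$ belongs to $\Xi=(\rd)^N$, and $\lambda y=(\lambda_\nu\cdot y)_\nu$. The function $B$ is Borel measurable, its values are linear maps of $\mathbb{R}^{d\times m}$, and for some $\mu\in(0,1)$,
\begin{equation}\label{ellipticity}
B(\theta)p\cdot p\ge\mu|p|^2,\qquad |B(\theta)p|\le\mu^{-1}|p|
\quad\text{for all }\theta\in\TN,\ p\in\mathbb{R}^{d\times m}.
\end{equation}
If $B$ is continuous (in the product topology), then $A$ is uniformly almost-periodic, and it is quasi-periodic if $N<\infty$.

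Let $\langle f\rangle$ be the mean of $f$ over $\TN$ and $\wh f(k)$ its Fourier coefficients, where $k=(k_\nu)$ runs over the integer sequences with finite support. Put $\xi_k=\sum_\nu k_\nu\lambda_\nu\in\rd$. We call $\lambda$ \emph{nonresonant} if $\xi_k\ne0$ for all $k\neq0$. On the torus the gradient in $y$ becomes the operator $D=\sum_\nu\lambda_\nu\partial/\partial\theta_\nu$, with symbol $i\xi_k$. The cell problem is to find, for $p\in\mathbb{R}^{d\times m}$, a solution of
\begin{equation}\label{cell}
D\cdot B(p+D\chi^p)=0\quad\text{in }\TN,\qquad \chi^p,\ D\chi^p\in L^2(\TN).
\end{equation}
For almost every $\theta$, a solution restricts to a corrector $\chi^p(\theta+\lambda y)$ on $\rd$ that is almost-periodic in the sense of Besicovitch.

For nonresonant $\lambda$ the Lax--Milgram theorem always provides the field $\Psi p$ that should equal $D\chi^p$, and with it the homogenized matrix $\wh A=\langle B(I+\Psi)\rangle$; see \cite{JKO} and Section 2. To recover $\chi^p$ one has to divide $\wh\Psi(k)$ by $|\xi_k|$, and these numbers accumulate at zero as soon as $N>d$.

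S.~M.~Kozlov \cite{Kozlov} solved (\ref{cell}) when $N<\infty$, $\lambda$ is Diophantine and $B$ is sufficiently smooth. The small divisors are paid for with derivatives of $B$, and for typical $\lambda$ the number of derivatives needed grows with $N$. Z.~Shen \cite{Shen} bypassed (\ref{cell}) and estimated approximate correctors in terms of a modulus of almost periodicity of $A$. His method led to uniform Lipschitz estimates in \cite{AS}. Exact correctors were then obtained by S.~Armstrong, A.~Gloria and T.~Kuusi \cite{AGK} and by Z.~Shen and J.~Zhuge \cite{SZ}, under the assumption that certain higher-order moduli decay at a sufficiently fast power rate. For arbitrary frequencies, uniform $W^{1,p}$ estimates are proved in \cite{NZ}, and uniform Lipschitz estimates and the sublinear growth of correctors are treated in \cite{NWXZ}.

To our knowledge it has remained open whether any smoothness is needed to solve (\ref{cell}) for typical frequencies. No arithmetic condition can take its place: if $N>d$, then for \emph{every} nonresonant $\lambda$ there is a continuous $B$ for which (\ref{cell}) has no solution (Example \ref{ex-1}). We show that the answer changes if $B$ is fixed first. Let $\gamma$ be the product of standard Gaussian measures on $\Xi$. ``Almost every $\lambda$'' refers to $\gamma$, which for $N<\infty$ has the same null sets as Lebesgue measure. We write $|k|$ for the Euclidean norm.

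\begin{theorem}\label{main-1}
Let $B$ be continuous and satisfy (\ref{ellipticity}). Assume that either $d\ge2$ and $N<\infty$, or $d\ge3$ and $N=\infty$. Then for almost every $\lambda$ and every $p$, the cell problem (\ref{cell}) has a solution, unique up to a constant. Moreover,
\begin{equation}\label{sobolev}
\sum_{k\ne0}|k|^{2\alpha}\,|\wh{\chi^p}(k)|^2<\infty
\end{equation}
for $\alpha=1$ if $d\ge3$, and for all $\alpha<1$ if $d=2$.
\end{theorem}

Thus for $d\ge3$ the corrector lies in $H^1(\TN)$, although the equation is elliptic in only $d$ of the $N$ directions. The theorem is false for $d=1$ (Example \ref{ex-2}).

Theorem \ref{main-1} comes from a regularity theorem in the variable $\lambda$. Let $q=B(I+\Psi)-\wh A$ and
\begin{equation}\label{E}
\EE_s(\lambda)=\sum_{k\ne0}\left(\frac{|k|}{|\xi_k|}\right)^{2s}\Big\{|\wh\Psi(k)|^2+|\wh q(k)|^2\Big\}.
\end{equation}
Let $\NN=-\Delta_\lambda+\lambda\cdot\nabla_\lambda$ be the Ornstein--Uhlenbeck operator on $L^2(\gamma)$, and let $H^s(\gamma)$ be the domain of $\NN^{s/2}$. For $N<\infty$ this is locally the usual Sobolev space. A \emph{cut-off at $\lambda^0$} is a function $\zeta:\Xi\to[0,1]$ that equals $1$ near $\lambda^0$ and is a $C_0^\infty$ function of finitely many of the $\lambda_\nu$.

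\begin{theorem}\label{main-2}
Let $B$ be continuous and satisfy (\ref{ellipticity}). Let $d\ge1$, $N\le\infty$ and $0<s<d/2$. For every nonresonant $\lambda^0$ there is a cut-off $\zeta$ at $\lambda^0$ such that $\zeta\Psi\in H^s(\gamma;L^2(\TN))$, $\zeta\wh A\in H^s(\gamma)$, and
\begin{equation}\label{main-est}
\int_\Xi\zeta^2\,\EE_s\,d\gamma<\infty.
\end{equation}
\end{theorem}

Estimate (\ref{main-est}) can fail for $s=d/2$ (Example \ref{ex-3}). The exponent $d/2$ is that of the central limit theorem, and $d\ge3$ is also the range in which media with independent coefficients have stationary correctors \cite{GO}. It is known that $\wh A$ may be discontinuous at resonant frequencies \cite{GGL}.

The next theorem requires no regularity at all.

\begin{theorem}\label{main-3}
Let $B$ satisfy (\ref{ellipticity}), and let $d\ge1$, $N\le\infty$. There exist $s_0\in(0,1/4]$ and $C$, depending only on $d$, $m$ and $\mu$, such that
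\begin{equation}\label{meas-est}
\int_\Xi\EE_{s_0}\,d\gamma\le C.
\end{equation}
\end{theorem}

As a by-product we obtain error estimates. For $F\in L^2(\rd;\mathbb{R}^m)$, let $u_\varep$ and $u_0$ be the solutions in $H^1(\rd;\mathbb{R}^m)$ of $\mathcal{L}_\varep u_\varep+u_\varep=F$ and $-\dv(\wh A\nabla u_0)+u_0=F$.

\begin{theorem}\label{main-4}
Let $s=1$ under the assumptions of Theorem \ref{main-1}, and $s=s_0$ under those of Theorem \ref{main-3}. For almost every $\lambda$ there is $C=C(B,\lambda)$ such that for $0<\varep\le1$,
\begin{equation}\label{rate}
\left(\int_{\TN}\|u_\varep-u_0\|^2_{L^2(\rd)}\,d\theta\right)^{1/2}\le C\,\varep^s\,\|F\|_{L^2(\rd)}.
\end{equation}
\end{theorem}

\begin{remark}
The exceptional set of frequencies necessarily depends on $B$. Our correctors are square integrable on the torus; we do not claim that they are bounded, as those of \cite{Kozlov,AGK} are. We leave open the solvability of (\ref{cell}) for $d=2$, $N=\infty$, and for general discontinuous $B$.
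\end{remark}

Let us explain the method and the organization of the paper. As in \cite{Shen}, a term $T^{-2}u$ confines the equation to the length $T$. In \cite{Shen} the solution is then compared with its own translates, and the frequency is fixed. Over the length $T$, however, a change of $\lambda$ by $h$ looks like a translation of $\theta$ by at most $T|h|$. So we can control derivatives in $\lambda$ by derivatives in $\theta$. In the other direction, the resonance $\{\xi_k=0\}$ has codimension $d$ in $\Xi$, and Hardy's inequality controls the weight $|k|/|\xi_k|$ by derivatives in $\lambda$. Derivatives in $\lambda$ commute with $B$, which is why no smoothness is needed. The work lies in closing this loop.

Section 2 introduces the solution operators. Section 3 contains the multiplier estimates and the proof of Theorem \ref{main-3}. In Section 4 we treat large scales by a two-scale expansion, which uses the auxiliary equation of \cite[Section 7]{Shen}. In Section 5 we treat small scales by freezing the coefficients and prove Theorem \ref{main-2}. Theorems \ref{main-1} and \ref{main-4} are proved in Section 6, and Section 7 contains the examples.

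Several other ingredients are borrowed. Averaging a singular symbol over a parameter is the mechanism behind projection theorems \cite{Kaufman} and velocity averaging \cite{GLPS}. The combination of a Neumann series with interpolation in the proof of Theorem \ref{main-3} goes back to N.~Meyers \cite{Meyers}, and was used in stochastic homogenization in \cite{CN}. Flux correctors and the smoothing of two-scale expansions are standard \cite{JKO,ZP}.

From now on $s\in(0,d/2)$ is fixed. In Sections 2--5, unless stated otherwise, $C$ denotes constants that depend only on $d$, $m$, $\mu$ and $s$.

\section{The cell problem and approximate correctors}

In this section $\lambda$ is nonresonant. We allow complex values and write elements of $\mathbb{C}^{d\times m}$ as $f=(f_i)_{i=1}^d$ with $f_i\in\mathbb{C}^m$.

Let $P$ be the orthogonal projection of $L^2(\TN;\mathbb{C}^{d\times m})$ onto the closure of the range of $D$. Thus $\wh{Pf}(0)=0$ and $\wh{Pf}(k)=|\xi_k|^{-2}\xi_k\otimes(\xi_k\cdot\wh f(k))$ for $k\ne0$. Note that $Pf=0$ if and only if $D\cdot f=0$. By the Lax--Milgram theorem, for each $f$ there is a unique $\psi=G_Bf$ such that
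$$
P\psi=\psi\quad\text{and}\quad P(B\psi-f)=0.
$$
We have $\|G_B\|\le\mu^{-1}$ and $G_B=G_BP$. We will often use the following consequence of uniqueness:
\begin{equation}\label{defect}
\text{if }\ P\psi=\psi\ \text{ and }\ P(B\psi-f)=Pr,\quad\text{then}\quad G_Bf=\psi-G_Br.
\end{equation}

The field $\Psi$ is defined by $\Psi p=-G_B(Bp)$. Since $\wh Ap\cdot p=\langle B(p+\Psi p)\cdot(p+\Psi p)\rangle$, the matrix $\wh A$ satisfies (\ref{ellipticity}) with $\mu^3$ in place of $\mu$. Also, $Pq=0$ and $\langle q\rangle=0$. For $k\ne0$ define
\begin{equation}\label{formal}
\wh\chi(k)=\frac{\xi_k\cdot\wh\Psi(k)}{i|\xi_k|^2},\qquad
\wh\sigma_{jl}(k)=\frac{\xi_{k,l}\,\wh q_j(k)-\xi_{k,j}\,\wh q_l(k)}{i|\xi_k|^2}.
\end{equation}
As formal Fourier series, $D\chi=\Psi$, $\sigma_{jl}=-\sigma_{lj}$ and $D\cdot\sigma=q$, where $(D\cdot\sigma)_j=\sum_lD_l\sigma_{jl}$. Problem (\ref{cell}) is solvable if and only if the series $\chi p$ converges in $L^2(\TN)$, and its solutions are then $\chi p$ plus constants.

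Let $J=-J$ be a finite set of nonzero indices, and let $\phi$ and $\omega$ be the partial sums of $\chi$ and $\sigma$ over $J$. Then
\begin{equation}\label{g}
g:=B(I+D\phi)-\wh A-D\cdot\omega=(q-D\cdot\omega)-B(\Psi-D\phi),
\end{equation}
and hence
\begin{equation}\label{g-est}
\langle|g|^2\rangle\le C\sum_{k\notin J}\Big\{|\wh\Psi(k)|^2+|\wh q(k)|^2\Big\}.
\end{equation}

Next let $T>0$. Put $D_Tu=(Du,T^{-1}u)$, and $\mathbf{B}(f,f_0)=(Bf,f_0)$ for $(f,f_0)\in\mathbb{C}^{d\times m}\times\mathbb{C}^m$. For $F=(f,f_0)$ define $G_{B,T}F=D_Tu$, where
\begin{equation}\label{massive}
-D\cdot BDu+T^{-2}u=-D\cdot f+T^{-1}f_0\quad\text{in }\TN.
\end{equation}
For $F=(-Bp,0)$, the function $u$ is the approximate corrector of \cite{Shen}, lifted to the torus. Equation (\ref{massive}) says that $P_T(\mathbf{B}D_Tu-F)=0$, where $P_T$ is the orthogonal projection onto the range of $D_T$. The symbol of $P_T$ is $\pi(T\xi_k)$, where $\pi(z)$ is the orthogonal projection onto $(iz,1)\otimes\mathbb{C}^m$. The analogue of (\ref{defect}) holds for $G_{B,T}$.

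Finally, (\ref{ellipticity}) gives $|I-\mu^3B|\le\kappa$ and $|I-\mu^3\mathbf{B}|\le\kappa$, where $\kappa=(1-\mu^4)^{1/2}<1$. Therefore
\begin{equation}\label{series}
G_B=\mu^3\sum_{j=0}^\infty\big\{P(I-\mu^3B)\big\}^jP,\qquad
G_{B,T}=\mu^3\sum_{j=0}^\infty\big\{P_T(I-\mu^3\mathbf{B})\big\}^jP_T.
\end{equation}
Almost every $\lambda$ is nonresonant. So we may regard $P$, $P_T$, $G_B$ and $G_{B,T}$ as bounded operators on $\HH=L^2(\Xi\times\TN)$ that commute with multiplication by functions of $\lambda$. We omit the finite-dimensional target spaces from the notation.

\section{Sobolev spaces in the frequency and proof of Theorem \ref{main-3}}

For $S\ge0$ and $\Lambda\ge1$, let $w_k=\Lambda+S|k|$. For $t\ge0$, let $X^t_S$ be the subspace of $\HH$ on which the norm
\begin{equation}\label{norm}
\|F\|_{t,S}=\Big(\sum_k\big\|(w_k^2+\NN)^{t/2}\wh F(k)\big\|^2_{L^2(\gamma)}\Big)^{1/2}
\end{equation}
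is finite. Different values of $\Lambda$ give equivalent norms. These spaces are the domains of the powers of one positive self-adjoint operator, so they form an exact interpolation scale in $t$. Since $X_0^t=H^t(\gamma;L^2(\TN))$, we have
\begin{equation}\label{rough}
\|bF\|_{t,0}\le\|b\|_\infty\|F\|_{t,0}\quad\text{for every bounded measurable }b=b(\theta).
\end{equation}

We say that a matrix-valued $M\in C^\infty(\rd\setminus\{0\})$ is a \emph{symbol of order $-r$} if
\begin{equation}\label{symbol}
|\nabla^jM(z)|\le C_j\,|z|^{-r-j}\quad\text{for all }j\ge0.
\end{equation}
For $r=0$ this condition is invariant under dilations. The operator $M(\xi)$ multiplies $\wh F(k)$ by $M(\xi_k)$. It multiplies $\wh F(0)$ by $M(0)$ if $M$ is continuous at the origin, and by zero otherwise.

\begin{lemma}\label{lemma-hardy}
Let $0\le r\le t<d/2$ and let $M$ be a symbol of order $-r$. Then
\begin{equation}\label{hardy}
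\big\||k|^rM(\xi)F\big\|_{t-r,S}\le C\,\|F\|_{t,S},
\end{equation}
where $C$ depends on $d$, $m$, $r$, $t$ and the constants in (\ref{symbol}), but not on $N$, $S$ or $\Lambda$.
\end{lemma}

\begin{proof}
We first recall that in the usual Sobolev spaces,
\begin{equation}\label{euclid}
\|Mu\|_{H^{t-r}(\rd)}\le C\,\|u\|_{H^t(\rd)}.
\end{equation}
For $r=0$ this follows, by the Fourier transform, from the boundedness of Calder\'on--Zygmund operators on $L^2(|x|^{2t}dx)$ for $0\le t<d/2$ \cite{Stein}. For $r>0$ it is then enough to consider $M(z)=|z|^{-r}$. In this case we use the Stein--Weiss inequality \cite{SW} for the Riesz potential $I_r$,
$$
\big\||x|^{\tau-r}I_rv\big\|_{L^2}\le C\,\big\||x|^\tau v\big\|_{L^2},\qquad r\le\tau<d/2,
$$
with $\tau=t$ and with $\tau=r$.

Estimate (\ref{euclid}) also holds in the Gaussian Sobolev spaces on $\rd$. Indeed, let $\beta\in C_0^\infty(\rd)$ equal $1$ near the origin, and write $M=\beta M\beta+(1-\beta^2)M$. Multiplication by $\beta$ maps the Gaussian spaces into the usual ones and conversely. The function $(1-\beta^2)M$ is bounded with all its derivatives, and so preserves the Gaussian spaces. Both facts are clear for integer orders and follow in general by interpolation.

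Now fix $k\ne0$; the mode $k=0$ is trivial. After an orthogonal change of finitely many variables in $\Xi$, the vector $z=\xi_k/|k|$ is one of the coordinates, and $\NN=\NN_z+\NN'$ with $\NN'$ acting on the others. The function $M_k(z)=|k|^rM(|k|z)$ satisfies (\ref{symbol}) with the same constants as $M$, and it commutes with $W=w_k^2+\NN'\ge1$. By the Gaussian form of (\ref{euclid}), used with the exponents $r$ and $t$,
$$
\aligned
\|(W+\NN_z)^{\frac{t-r}2}M_ku\|
&\le C\,\|M_kW^{\frac{t-r}2}u\|+C\,\|(1+\NN_z)^{\frac{t-r}2}M_ku\|\\
&\le C\,\|(1+\NN_z)^{\frac r2}W^{\frac{t-r}2}u\|+C\,\|(1+\NN_z)^{\frac t2}u\|
\le C\,\|(W+\NN_z)^{\frac t2}u\|.
\endaligned
$$
Squaring and summing over $k$ gives (\ref{hardy}).
\end{proof}

Take $r=t$ and $M(z)=|z|^{-t}$. Since $\wh q(k)$ is the Fourier coefficient of $B(I+\Psi)$ for $k\ne0$, we obtain from (\ref{rough}) and (\ref{hardy}) that
\begin{equation}\label{E-bound}
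\int_\Xi\zeta^2\,\EE_t\,d\gamma\le C_t\Big\{\|\zeta\Psi\|_{t,0}^2+\|\zeta\|_{t,0}^2\Big\}
\end{equation}
for $0<t<d/2$ and any real $\zeta=\zeta(\lambda)$.

\begin{proof}[\bf Proof of Theorem \ref{main-3}]
Take $\Lambda=1$. By Lemma \ref{lemma-hardy} the norm of $P$ on $X_0^{1/4}$ is at most some $C_0=C_0(d,m)\geq 1$. Its norm on $\HH$ is $1$, so its norm on $X_0^t$ is at most $C_0^{4t}$ for $0\le t\le1/4$. Choose $s_0\in(0,1/4]$ with $\kappa\,C_0^{4s_0}<1$. By (\ref{rough}), the first series in (\ref{series}) converges in the operator norm of $X_0^{s_0}$. The function $Bp$ does not depend on $\lambda$, so $\|Bp\|_{s_0,0}\le\mu^{-1}|p|$. Thus $\|\Psi\|_{s_0,0}\le C$, and (\ref{meas-est}) follows from (\ref{E-bound}) with $\zeta=1$.
\end{proof}

The purpose of the parameter $\Lambda$ is to discard terms of lower order. For an operator $L$ define
\begin{equation}\label{bracket}
[L]_S=\limsup_{\Lambda\to\infty}\|L\|_{X_S^s\to X_S^s}.
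\end{equation}
This quantity is subadditive and submultiplicative. We call $g=g(\lambda,\theta)$ \emph{admissible} if it is a trigonometric polynomial in $\theta$ whose coefficients depend on finitely many of the $\lambda_\nu$ and are bounded with all their derivatives.

Let $n$ be the least integer with $n\ge s$, and let $w$ be the Fourier multiplier with symbol $w_k$. Put
$$
\mathcal{J}F=\big(w^{n-l}\nabla_\lambda^lF\big)_{l=0}^n,\qquad |F|_n=\|\mathcal{J}F\|_{L^2(\Xi\times\TN)},
$$
where tensors carry the Hilbert--Schmidt norm. The spectrum of $\NN$ consists of the nonnegative integers, and $\|\nabla_\lambda^lu\|^2_{L^2(\gamma)}=(\NN(\NN-1)\cdots(\NN-l+1)u,u)$; see \cite[Chapter 1]{Nualart}. Since $w_k\ge1$, the norms $|F|_n$ and $\|F\|_{n,S}$ are equivalent, with constants depending only on $n$. We also write $|L|_n$ for the operator norm with respect to $|\cdot|_n$.

\begin{lemma}\label{lemma-comm}
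Let $g$ be admissible and $S\ge0$. Then
\begin{equation}\label{comm-1}
\limsup_{\Lambda\to\infty}|g|_n\le\|g\|_\infty,\qquad [g]_S\le C\,\|g\|_\infty.
\end{equation}
Suppose in addition that $0<T\le S$ and that $M\in C^\infty(\rd)$ is bounded with all its derivatives. Then
\begin{equation}\label{comm-2}
\limsup_{\Lambda\to\infty}|gM(T\xi)|_n\le\|gM(T\xi)\|_{\HH\to\HH}+C_M\|g\|_\infty\,\frac TS,
\end{equation}
where $C_M$ depends only on $M$ and $n$, and $[gM(T\xi)]_S$ is at most $C$ times the right side of (\ref{comm-2}).
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{comm-3}
\aligned
\|\mathcal{J}(gF)-g\,\mathcal{J}F\|_{L^2}&\le C_{g,S}\,\Lambda^{-1}|F|_n,\\
\|\mathcal{J}(M(T\xi)F)-M(T\xi)\mathcal{J}F\|_{L^2}&\le C_M\,(T/S)\,|F|_n.
\endaligned
\end{equation}
For the first inequality we may assume that $g=g_0(\lambda)e^{ik'\cdot\theta}$. By the Leibniz rule, the Fourier coefficient at $k+k'$ of the $l$-th component of the difference is bounded by
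$$
C_g\,|w_{k+k'}^{n-l}-w_k^{n-l}|\,|\nabla_\lambda^l\wh F(k)|+C_g\,w_{k+k'}^{n-l}\sum_{j<l}|\nabla_\lambda^j\wh F(k)|.
$$
Since $|w_{k+k'}-w_k|\le S|k'|$ and $w_k\ge\Lambda$, this is at most $C_{g,S}\Lambda^{-1}\sum_{j\le n}w_k^{n-j}|\nabla_\lambda^j\wh F(k)|$. The second inequality follows from the Leibniz rule and the bound
$$
\big|\nabla_\lambda^j\{M(T\xi_k)\}\big|\le C_M(T|k|)^j\le C_M\,(T/S)\,w_k^j,\qquad1\le j\le n.
$$
An operator on $\HH$ has the same norm when it acts componentwise on functions with values in a Hilbert space. Hence (\ref{comm-3}) gives the estimates for $|\cdot|_n$. Those for $[\,\cdot\,]_S$ follow by interpolation between $\HH$ and $X_S^n$.
\end{proof}

In view of (\ref{comm-1}), an estimate for $[\zeta L]_S$ remains valid, up to a factor $C$, when $\zeta$ is replaced by a cut-off supported in $\{\zeta=1\}$.

\begin{lemma}\label{lemma-absorb}
Let $L$, $Q$ and $E$ be measurable families of bounded operators on $L^2(\TN)$ such that $L=Q+LE$ for almost every $\lambda$. Assume that $L$ is bounded on $\HH$. Let $\zeta_1$ and $\zeta$ be cut-offs with $\zeta\zeta_1=\zeta$. If $[\zeta_1E]_S\le1/2$, then $[\zeta L]_S\le C\,[\zeta_1Q]_S$.
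\end{lemma}

\begin{proof}
We have $\zeta L=\zeta Q+(\zeta L)(\zeta_1E)$, and so
$$
\zeta LF=\zeta\,\zeta_1Q\sum_{j<l}(\zeta_1E)^jF+\zeta L(\zeta_1E)^lF.
$$
If $F\in X^s_S$, then $(\zeta_1E)^lF\to0$ in $X_S^s$, and therefore in $\HH$. We let $l\to\infty$ and use $[\zeta]_S\le C$.
\end{proof}

\section{Estimates at large scales}

In this section the coefficients are trigonometric polynomials. It is essential that the constants do not depend on their degree. The first lemma resembles a differential form of the comparison of translates in \cite[Lemma 5.3]{Shen}, and also covers changes of frequency.

\begin{lemma}\label{lemma-massive}
There is $K\ge1$, depending only on $d$, $m$, $\mu$ and $s$, with the following property. If $B$ is a trigonometric polynomial satisfying (\ref{ellipticity}), then
\begin{equation}\label{massive-est}
[G_{B,T}]_{KT}\le C\quad\text{for every }T>0.
\end{equation}
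\end{lemma}

\begin{proof}
Take $S=KT$. The function $\pi$ is bounded with all its derivatives. By Lemma \ref{lemma-comm},
$$
\limsup_{\Lambda\to\infty}|P_T|_n\le1+C/K,\qquad
\limsup_{\Lambda\to\infty}|I-\mu^3\mathbf{B}|_n\le\kappa.
$$
Choose $K$ so that $(1+C/K)\kappa\le(1+\kappa)/2$. The second series in (\ref{series}) then gives $\limsup_\Lambda|G_{B,T}|_n\le C$. We conclude by interpolation with the bound on $\HH$.
\end{proof}

\begin{theorem}\label{theorem-large}
Let $B$ be continuous and satisfy (\ref{ellipticity}), and let $\lambda^0$ be nonresonant. There exist $\eta>0$, $S>0$, $C_1<\infty$ and a cut-off $\zeta$ at $\lambda^0$ such that
\begin{equation}\label{large-est}
[\zeta G_{B'}]_S\le C_1
\end{equation}
for every real trigonometric polynomial $B'$ with $\|B'-B\|_\infty\le\eta$.
\end{theorem}

\begin{proof}
We take $\eta\le\mu/2$, so that $B'$ satisfies (\ref{ellipticity}) with $\mu/2$. Let $K$ be given by Lemma \ref{lemma-massive} for this constant. Let $\delta>0$ be a small number, which will depend only on $d$, $m$, $\mu$ and $s$.

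\medskip
\noindent{\bf Step 1. Choice of the profiles.}
Let $A^0$ be the homogenized matrix for $B$ and $\lambda^0$. By (\ref{g-est}) we may choose the partial sums $\phi$ and $\omega$ at $\lambda^0$ so that the continuous function $g$ in (\ref{g}) satisfies $\langle|g|^2\rangle\le\delta^2$. We keep $A^0$, $\phi$ and $\omega$ fixed, and for arbitrary $\lambda$ define
\begin{equation}\label{g-prime}
g'=B'(I+D\phi)-A^0-D\cdot\omega.
\end{equation}
This function depends on $\lambda$ only through $D$, and is affine in finitely many of the $\lambda_\nu$.

Let $\mathcal{A}_R=(1+R^2|\xi|^2)^{-1}$. Thus $R^2\mathcal{A}_Rh$ solves the auxiliary equation $-\Delta u+R^{-2}u=h$ of \cite{Shen} along the flow. We have
$$
\mathcal{A}_Rh(\theta)=\int_{\rd}h(\theta+R\lambda y)\,\Gamma(y)\,dy,
$$
where the fundamental solution $\Gamma$ of $1-\Delta$ is an even probability density. Choose a real trigonometric polynomial $V$ with $|g|^2+\delta^2\le V\le|g|^2+2\delta^2$. Then $\langle V\rangle\le3\delta^2$. Since $\lambda^0$ is nonresonant, we may fix $R\ge1$ so that
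$$
\sum_{k\ne0}\frac{|\wh V(k)|}{1+R^2|\xi_k|^2}<\delta^2\quad\text{at }\lambda=\lambda^0.
$$
By continuity there are $\eta>0$ and a neighborhood $U$ of $\lambda^0$, on which $D\phi$ and $D\cdot\omega$ are bounded, such that
$$
|g'|^2\le V\quad\text{and}\quad\mathcal{A}_RV\le4\delta^2\quad\text{on }U\times\TN
$$
whenever $\|B'-B\|_\infty\le\eta$. For $\lambda\in U$, Jensen's inequality and the symmetry of $\mathcal{A}_R$ give
\begin{equation}\label{smoothing}
\langle|g'\mathcal{A}_Rh|^2\rangle\le\langle V\,\mathcal{A}_R|h|^2\rangle=\langle|h|^2\,\mathcal{A}_RV\rangle\le4\delta^2\langle|h|^2\rangle.
\end{equation}
Fix a cut-off $\zeta_1$ at $\lambda^0$ with support in $U$, such that $\zeta_1g'$ and $\zeta_1D\phi$ are admissible. Below, $C'$ denotes constants that may depend on the choices made so far, but not on $B'$ or $T$.

\medskip
\noindent{\bf Step 2. A two-scale expansion.}
Let $T\ge R$ and $S=KT$. Given $f$, define $u$, $h$ and $v$ by
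$$
D_Tu=G_{B',T}(f,0),\qquad h=f-B'Du,\qquad v=G_{A^0}h.
$$
By (\ref{massive}), $-D\cdot h=T^{-2}u$. Let $a(z)$ be the $m\times m$ matrix given by $a(z)e=z\cdot A^0(z\otimes e)$. For $k\ne0$ we have
$$
\wh v(k)=\xi_k\otimes a(\xi_k)^{-1}\big(\xi_k\cdot\wh h(k)\big),\qquad
T\,\wh{D_jv}(k)=-\xi_{k,j}\,\xi_k\otimes a(\xi_k)^{-1}\,T^{-1}\wh u(k).
$$
Thus $v$ and $TD_jv$ are obtained from $h$ and $T^{-1}u$ by symbols of order $0$. Lemmas \ref{lemma-hardy}, \ref{lemma-comm} and \ref{lemma-massive} give
\begin{equation}\label{v-est}
[f\mapsto Du]_S+[f\mapsto v]_S+T\sum_j[f\mapsto D_jv]_S\le C.
\end{equation}

Set
$$
Qf=Du+v+D(\phi v)=Du+(I+D\phi)v+(\phi D_jv)_j.
$$
This field lies in the range of $P$. By (\ref{g-prime}),
$$
B'Qf-f=(A^0v-h)+(D\cdot\omega)v+g'v+B'(\phi D_jv)_j.
$$
The projection $P$ annihilates $A^0v-h$. Since $\omega$ is skew-symmetric, it also annihilates the field $\big(\sum_lD_l(\omega_{jl}v)\big)_j$. Hence $P(B'Qf-f)=Pr$, where
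\begin{equation}\label{r}
r=g'v+B'(\phi D_jv)_j-\Big(\sum_l\omega_{jl}D_lv\Big)_j.
\end{equation}
By (\ref{defect}) we obtain $G_{B'}=Q+G_{B'}E$ with $Ef=-r$.

\medskip
\noindent{\bf Step 3. The error is small.}
With $M_j(z)=-iz_j/(1+|z|^2)$, we have
$$
v=\mathcal{A}_Rv+R\sum_jM_j(R\xi)D_jv.
$$
We insert this into the first term of (\ref{r}). Lemma \ref{lemma-comm} and (\ref{smoothing}) give
$$
[\zeta_1g'\mathcal{A}_R]_S\le C\delta+C'/T.
$$
Each of the other terms of $\zeta_1r$ is obtained from some $D_jv$ by symbols of order $0$ and by admissible functions bounded by $C'$. In view of (\ref{v-est}), it follows that
$$
[\zeta_1E]_S\le C\delta+C'/T,\qquad[\zeta_1Q]_S\le C'.
$$
We fix $\delta$ so that $C\delta\le1/4$, and then $T\ge R$ so that $C'/T\le1/4$. Lemma \ref{lemma-absorb} yields (\ref{large-est}).
\end{proof}

\section{Estimates at small scales and proof of Theorem \ref{main-2}}

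Multiplication by a continuous function of $\theta$ need not be bounded on $X_S^s$ when $S>0$. To pass from $B'$ to $B$, we have to transfer (\ref{large-est}) to the space $X^s_0$.

\begin{lemma}\label{lemma-small}
Let $B$ be continuous and satisfy (\ref{ellipticity}), and let $\lambda^0\in\Xi$. There exist $\eta>0$, $T_0>0$ and a cut-off $\zeta$ at $\lambda^0$ such that
\begin{equation}\label{small-est}
[\zeta G_{B',T_0}]_0\le C\quad\text{whenever }\|B'-B\|_\infty\le\eta.
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\eta\le\mu/2$. The function $B$ is uniformly continuous. So there are finitely many smooth real functions $\varphi_\ell$, depending on finitely many of the $\theta_\nu$, and values $B_\ell$ of $B$, such that $\sum_\ell\varphi_\ell^2=1$ and $|B-B_\ell|\le\eta$ on the support of $\varphi_\ell$. Choose a cut-off $\zeta_1$ at $\lambda^0$ with compact support in the corresponding $\lambda_\nu$. Since $D\varphi_\ell=\sum_\nu\lambda_\nu\,\partial\varphi_\ell/\partial\theta_\nu$, it follows from (\ref{rough}) and (\ref{comm-1}) that $[\zeta_1D\varphi_\ell]_0<\infty$.

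Given $F$ and $T>0$, define
$$
D_Tu_\ell=G_{B_\ell,T}(\varphi_\ell F),\qquad
Y_\ell=(y_\ell,y_{\ell,0})=\mathbf{B}_\ell D_Tu_\ell-\varphi_\ell F.
$$
As $B_\ell$ is constant, $G_{B_\ell,T}=M_\ell(T\xi)$ for a symbol $M_\ell$ of order $0$ whose constants depend only on $d$, $m$ and $\mu$. By Lemma \ref{lemma-hardy},
\begin{equation}\label{frozen}
\sum_\ell\Big\{\|D_Tu_\ell\|_{s,0}^2+\|Y_\ell\|_{s,0}^2\Big\}\le C\sum_\ell\|\varphi_\ell F\|_{s,0}^2=C\,\|F\|_{s,0}^2.
\end{equation}

Let $QF=D_T\big(\sum_\ell\varphi_\ell u_\ell\big)$. Then
$$
\mathbf{B}'QF-F=\sum_\ell\Big\{\varphi_\ell Y_\ell+\varphi_\ell(\mathbf{B}'-\mathbf{B}_\ell)D_Tu_\ell+\big(B'(D\varphi_\ell\otimes u_\ell),0\big)\Big\}.
$$
We have $P_TY_\ell=0$, that is, $-D\cdot y_\ell+T^{-1}y_{\ell,0}=0$. By the product rule, $P_T$ also annihilates $\varphi_\ell Y_\ell+(0,T\,D\varphi_\ell\cdot y_\ell)$. Therefore $G_{B',T}=Q+G_{B',T}E$, where
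$$
EF=-\sum_\ell\varphi_\ell(\mathbf{B}'-\mathbf{B}_\ell)D_Tu_\ell
-T\sum_\ell\big(B'(D\varphi_\ell\otimes T^{-1}u_\ell),\,-D\varphi_\ell\cdot y_\ell\big).
$$
The row of matrices $\big(\varphi_\ell(\mathbf{B}'-\mathbf{B}_\ell)\big)_\ell$ depends only on $\theta$ and has norm at most $2\eta$. By (\ref{rough}) and (\ref{frozen}),
$$
[\zeta_1E]_0\le C\eta+C'T,\qquad[\zeta_1Q]_0\le C+C'T,
$$
where $C'$ does not depend on $B'$ or $T$. We fix $\eta$ so that $C\eta\le1/4$, and then $T=T_0$ so that $C'T_0\le1/4$. Lemma \ref{lemma-absorb} gives (\ref{small-est}).
\end{proof}

\begin{theorem}\label{theorem-operator}
Let $B$ be continuous and satisfy (\ref{ellipticity}), and let $\lambda^0$ be nonresonant. There is a cut-off $\zeta$ at $\lambda^0$ such that $\zeta G_B$ is bounded on $X_0^s$.
\end{theorem}

\begin{proof}
Choose $\eta$ and a cut-off $\zeta_0$ for which both (\ref{large-est}) and (\ref{small-est}) hold, and let $S$ and $T_0$ be as in those estimates. Let $\zeta_1$, $\zeta_2$, $\zeta_3$ be cut-offs at $\lambda^0$ with $\zeta_j\zeta_{j-1}=\zeta_j$. Let $B'$ be a real trigonometric polynomial with $\|B'-B\|_\infty\le\eta$.

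Given $f$, let $D_{T_0}u=G_{B',T_0}(f,0)$ and $h=P(f-B'Du)$. By (\ref{defect}),
\begin{equation}\label{split}
G_{B'}f=Du+G_{B'}h.
\end{equation}
By (\ref{small-est}), (\ref{rough}) and Lemma \ref{lemma-hardy},
\begin{equation}\label{h-est}
[f\mapsto\zeta_0D_{T_0}u]_0+[f\mapsto\zeta_0h]_0\le C.
\end{equation}
Equation (\ref{massive}) shows that $\wh h(k)=iT_0^{-2}|\xi_k|^{-2}\,\xi_k\otimes\wh u(k)$ for $k\ne0$.

Let $\beta:\rd\to[0,1]$ be smooth, with $\beta(z)=1$ for $|z|\le1$ and $\beta(z)=0$ for $|z|\ge2$. For $0<\delta<1$ put $\Pi=\beta(\delta T_0\xi)$. Then
$$
(I-\Pi)h=\delta\,M(\delta T_0\xi)\otimes T_0^{-1}u,\qquad M(z)=i\,(1-\beta(z))\,z/|z|^2,
$$
and $M$ is a symbol of order $0$. Define $Ef=(I-\Pi)h$. By (\ref{h-est}), $[\zeta_1E]_0\le C\delta$. We fix $\delta$ so that $C\delta\le1/2$.

The operator $\Pi$ gains regularity in $\theta$. Indeed, $\beta(\delta T_0z)\le(2/(\delta T_0))^s|z|^{-s}$. Lemma \ref{lemma-hardy}, with $r=0$ and with $r=s$, therefore gives
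\begin{equation}\label{gain}
\|\Pi F\|_{s,S}\le C\,\|\Pi F\|_{s,0}+C\,S^s\,\big\||k|^s\Pi F\big\|_{\HH}
\le C\left\{1+\Big(\frac S{\delta T_0}\Big)^s\right\}\|F\|_{s,0},
\end{equation}
uniformly in $\Lambda$.

By (\ref{split}), $G_{B'}=Q+G_{B'}E$ with $Qf=Du+G_{B'}\Pi h$. Note that
$$
\zeta_1Qf=\zeta_1\big\{\zeta_0Du+(\zeta_0G_{B'})\,\Pi\,(\zeta_0h)\big\}.
$$
We use (\ref{h-est}), (\ref{gain}), (\ref{large-est}) and the inequality $\|\cdot\|_{s,0}\le\|\cdot\|_{s,S}$, in this order. This bounds $[\zeta_1Q]_0$ independently of $B'$. By Lemma \ref{lemma-absorb},
\begin{equation}\label{uniform}
[\zeta_2G_{B'}]_0\le C_2,
\end{equation}
where $C_2$ does not depend on $B'$.

We now choose $B'$ so that, in addition, $C_2\|B'-B\|_\infty\le1/2$. This is possible by the Stone--Weierstrass theorem. By (\ref{defect}),
$$
G_B=G_{B'}+G_B\,(B'-B)\,G_{B'},
$$
and by (\ref{rough}) and (\ref{uniform}), $[\zeta_2(B'-B)G_{B'}]_0\le1/2$. Another application of Lemma \ref{lemma-absorb} gives $[\zeta_3G_B]_0<\infty$. Thus $\zeta_3G_B$ is bounded on $X_0^s$ for one value of $\Lambda$, and hence for all.
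\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main-2}]
Since $Bp\in X_0^s$, Theorem \ref{theorem-operator} gives $\zeta\Psi p=-\zeta G_B(Bp)\in X_0^s$. By (\ref{rough}), $\zeta B(I+\Psi)\in X^s_0$, so its mean value $\zeta\wh A$ belongs to $H^s(\gamma)$. Estimate (\ref{main-est}) follows from (\ref{E-bound}).
\end{proof}

\section{Exact correctors and convergence rates}

\begin{proof}[\bf Proof of Theorem \ref{main-1}]
The space $\Xi$ is second countable. For each $s<d/2$, countably many of the neighborhoods on which the cut-offs of Theorem \ref{main-2} equal $1$ therefore cover the nonresonant frequencies. Hence $\EE_s<\infty$ almost everywhere. Since $\EE_t\le\EE_0+\EE_s$ for $0\le t\le s$, it follows that for almost every $\lambda$,
\begin{equation}\label{ae}
\EE_s(\lambda)<\infty\quad\text{for all }0\le s<d/2.
\end{equation}
By (\ref{formal}),
$$
|\wh\chi(k)|+|\wh\sigma(k)|\le C\,|\xi_k|^{-1}\big\{|\wh\Psi(k)|+|\wh q(k)|\big\}.
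$$
If $d\ge3$, we take $s=1$ in (\ref{ae}) and obtain (\ref{sobolev}) with $\alpha=1$.

Let $d=2$ and $N<\infty$. The event $|\xi_k|\le|k|^{-N}$ has probability at most $|k|^{-2N-2}$, which is summable over $k\ne 0$. By the Borel--Cantelli lemma, for almost every $\lambda$ there is $c>0$ such that $|\xi_k|\ge c|k|^{-N}$ for all $k\ne0$. Given $0\le\alpha<1$, choose $s<1$ with $\alpha+N(1-s)\le s$. Then
$$
\frac{|k|^\alpha}{|\xi_k|}\le c^{s-1}\left(\frac{|k|}{|\xi_k|}\right)^s,
$$
and (\ref{sobolev}) again follows from (\ref{ae}).

In both cases $\chi$ and $\sigma$ belong to $L^2(\TN)$. As noted in Section 2, this gives existence and uniqueness for (\ref{cell}).
\end{proof}

\begin{remark}
For continuous $B$, the same argument gives the correctors of every order $l<d/2$, for almost every $\lambda$ and all $N\le\infty$. As in \cite{DO}, start from $\chi^1=\chi$, $\sigma^1=\sigma$. Given a coordinate vector $e_i$, put $f=B(e_i\otimes\chi^{l-1})-(\sigma^{l-1}_{ji})_j$. Define $\chi^l$ and $\sigma^l$ by (\ref{formal}), with $-G_Bf$ in place of $\Psi$ and $f-BG_Bf$ in place of $q$. Take $l\le s<d/2$. By interpolation, $\zeta G_B$ is bounded on $X^t_0$ for $0\le t\le s$. By Lemma \ref{lemma-hardy} with $r=1$, each use of (\ref{formal}) costs one derivative in $\lambda$. Hence $\zeta^l\chi^l$ and $\zeta^l\sigma^l$ belong to $X_0^{s-l}\subset\HH$.
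\end{remark}

\begin{proof}[\bf Proof of Theorem \ref{main-4}]
By the proof of Theorem \ref{main-1}, or by Theorem \ref{main-3}, for almost every $\lambda$ we have
$$
\sum_{k\ne0}|\xi_k|^{-2s}\Big\{|\wh\Psi(k)|^2+|\wh q(k)|^2\Big\}<\infty,
$$
where $s\in(0,1]$ is as in the statement. Fix such a $\lambda$, and allow $C$ to depend on this sum. Let $\phi$, $\omega$ and $g$ be as in (\ref{g}), with $J$ a sufficiently large finite symmetric subset of $\{k:|\xi_k|>\varep\}$. We have $1\le(\varep/|\xi_k|)^s$ if $|\xi_k|\le\varep$, and $\varep/|\xi_k|\le(\varep/|\xi_k|)^s$ otherwise. Thus (\ref{formal}) and (\ref{g-est}) give
\begin{equation}\label{trunc}
\langle|g|^2\rangle+\varep^2\langle|\phi|^2+|\omega|^2\rangle\le C\,\varep^{2s}.
\end{equation}

Write $b^\varep(x)=b(\theta+\lambda x/\varep)$ and $w_\varep=u_\varep-u_0-\varep\phi^\varep\nabla u_0$. The computation that led to (\ref{r}) shows that
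$$
\mathcal{L}_\varep w_\varep+w_\varep=\dv r_\varep-\varep\phi^\varep\nabla u_0,
$$
where
$$
r_\varep=g^\varep\nabla u_0+\varep B^\varep(\phi^\varep\partial_j\nabla u_0)_j-\varep\Big(\sum_l\omega_{jl}^\varep\,\partial_l\nabla u_0\Big)_j.
$$
The energy estimate gives
$$
\|u_\varep-u_0\|_{L^2}^2\le C\int_{\rd}\big(|g^\varep|^2+\varep^2|\phi^\varep|^2+\varep^2|\omega^\varep|^2\big)\big(|\nabla u_0|^2+|\nabla^2u_0|^2\big)\,dx.
$$
We integrate in $\theta$, and use (\ref{trunc}) and $\|u_0\|_{H^2}\le C\|F\|_{L^2}$. This proves (\ref{rate}).
\end{proof}

\section{Examples}

The first example shows that the exceptional set in Theorem \ref{main-1} must depend on $B$.

\begin{example}\label{ex-1}
Let $m=1$, $N>d$, and let $\lambda$ be nonresonant. The group $\{\xi_k\}\subset\rd$ has rank greater than $d$, so it is not discrete. Choose $k_j$, $j\ge1$, with the $\pm k_j$ distinct and $0<|\xi_{k_j}|\le2^{-j}$. Put
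$$
\psi=\frac18\sum_{j=1}^\infty2^{-j}\frac{\xi_{k_j}}{|\xi_{k_j}|}\cos(k_j\cdot\theta),\qquad
B=\big(I+\psi\otimes e_1+e_1\otimes\psi-\psi_1\,e_1\otimes e_1\big)^{-1}.
$$
Then $B$ is continuous, symmetric and elliptic. Since $P\psi=\psi$ and $B(e_1+\psi)=e_1$, we have $\Psi e_1=\psi$. Hence $|\wh\chi(k_j)e_1|\ge1/16$ for all $j$, and (\ref{cell}) has no solution for $p=e_1$.
\end{example}

The second example shows that the condition $d\ge2$ cannot be removed.

\begin{example}\label{ex-2}
Let $d=m=1$ and $3\le N<\infty$. Consider the series $\sum\pm|k|^{1-N}\cos(k\cdot\theta)$, with one term for each pair $\{k,-k\}$, $k\neq 0$. Since $N-1>N/2$, its sum is continuous for almost every choice of signs; this follows from the Salem--Zygmund inequality \cite[Chapter 6]{Kahane}, applied to dyadic blocks. Let $b$ be a small nonzero multiple of such a sum, and let $B=(1+b)^{-1}$. Then $\Psi=b$. By the pigeonhole principle, every nonresonant $\lambda$ admits infinitely many $k$ with $|\xi_k|\le C_\lambda|k|^{1-N}$. So $\wh\chi(k)$ does not tend to zero, and (\ref{cell}) with $p=1$ has no solution for any nonresonant $\lambda$.
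\end{example}

The last example shows that the range of $s$ in Theorem \ref{main-2} is optimal.

\begin{example}\label{ex-3}
Let $m=2$ and $d<N<\infty$. Let $b$ be a smooth real function with $|b|\le1$, none of whose Fourier coefficients vanishes. Define $B(f^1,f^2)=(f^1+bf^2,f^2)$ for $f^1,f^2\in\rd$. For $p=(0,e_1)$ we have $\Psi p=-P(be_1,0)$, and so
$$
|\wh\Psi(k)p|=|\wh b(k)|\,|\xi_{k,1}|/|\xi_k|.
$$
Frequencies with rational entries are resonant. Every nonempty open subset of $\Xi$ therefore meets one of the subspaces $\{\xi_k=0\}$, $k\ne0$. The function $|\xi_{k,1}|^2|\xi_k|^{-d-2}$ is not integrable near any point of this subspace. Hence $\EE_{d/2}$ is not integrable on any nonempty open set.
\end{example}

\end{document}
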